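\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\action}{\bullet}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\cmdeg}{\mathrm{deg}_{\mathrm{CM}}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gA}{\mathfrak A}
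\newcommand{\gB}{\mathfrak B}
\newcommand{\gC}{\mathfrak C}
\newcommand{\gD}{\mathfrak D}
\newcommand{\gP}{\mathfrak P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cX}{\mathcal X}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{BigThm}{Theorem}
\newtheorem{BigCor}[BigThm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theBigThm}{\Alph{BigThm}}

\title{A Short Proof of the Refined Formula for Singular Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Howard and Yang refined the Gross--Zagier factorization of singular moduli. They computed the arithmetic degree
of a stack $\cX_\alpha$ of isogenies between CM elliptic curves, and matched it with a Fourier coefficient of the
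derivative of Hecke's Eisenstein series. We give a short proof of their theorem in full generality.
The main point is that the obstruction to lifting an isogeny $j$ across a square-zero thickening is one factor
in a factorization of $\sqrt D\,\cmdeg(j)$. This identity determines both the support of $\cX_\alpha$ and its local rings.
It replaces Gross's theorem on canonical liftings, and treats inert and ramified primes, including $2$, together.
The points of $\cX_\alpha$ are counted by a direct bijection with ideals.
We also correct a sign in the printed formula for the Fourier coefficient.
\end{abstract}


\section{Introduction}

Fix imaginary quadratic fields $K_1$ and $K_2$ whose discriminants $d_1$ and $d_2$ are coprime, and write
$\co_i$ for the ring of integers of $K_i$. The biquadratic field $K=K_1\otimes_\Q K_2$ has ring of integers
$\co_K=\co_1\otimes_\Z\co_2$. Its real subfield $F$ has discriminant $D=d_1d_2$ and different
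$\gD=\sqrt D\,\co_F$, and no finite prime of $F$ ramifies in $K$. We write $\chi$ for the quadratic character of $K/F$,
a bar for complex conjugation, and $\norm$ for the absolute norm of an ideal. The real embeddings of $F$ are $\sigma_1$ and $\sigma_2$.

To these data Hecke \cite{Hecke} attached an Eisenstein series of parallel weight one. For $\tau_l=u_l+iv_l$ in the upper half plane it is
\begin{align}\label{hecke}
E^*(\tau_1,\tau_2,s)={}&D^{\frac{s+1}2}\,\pi^{-s-2}\,\Gamma\Big(\frac{s+2}2\Big)^2
\sum_{[\ga]\in \mathrm{CL}(F)}\chi(\ga)\norm(\ga)^{1+s}\\
&\times\sum_{(0,0)\ne(m,n)\in\ga^2/\co_F^\times}
\frac{(v_1v_2)^{s/2}}{(m\tau+n)\,|m\tau+n|^s},\nonumber
\end{align}
where $m\tau+n$ stands for $\prod_l(\sigma_l(m)\tau_l+\sigma_l(n))$. The series continues meromorphically in $s$,
locally uniformly in $(\tau_1,\tau_2)$, and vanishes at $s=0$. Gross and Zagier \cite{GZ} used the restriction of its derivative to the diagonal
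to factor norms of differences of singular moduli. Howard and Yang \cite{HY} then found a geometric meaning for each totally
positive coefficient of the derivative itself,
$$
E^{*,\prime}(\tau_1,\tau_2,0)=\sum_{\alpha\in F}a_\alpha(v_1,v_2)\,q^\alpha,
\qquad q^\alpha=e^{2\pi i(\sigma_1(\alpha)\tau_1+\sigma_2(\alpha)\tau_2)}.
$$
Our aim is a simpler proof of their result, which we now recall.

A \emph{CM pair} over a scheme is a pair $(\bE_1,\bE_2)$, where $\bE_i$ is an elliptic curve $E_i$ with an action
$\kappa_i:\co_i\to\End(E_i)$. The group $L=\Hom(E_1,E_2)$ is an $\co_K$-module under
$$
(t_1\otimes t_2)\action j=\kappa_2(t_2)\circ j\circ\kappa_1(\bar t_1).
$$
Over a connected base it carries the $\Z$-valued form $[j,j']=j^\vee j'+j'^\vee j$, for which the adjoint of $t\in\co_K$ is $\bar t$.
Hence $[\,,]=\tr_{F/\Q}[\,,]_\CM$ for a unique $\co_F$-bilinear form $[\,,]_\CM$ with values in $F$, and we put $\cmdeg(j)=\frac12[j,j]_\CM$.
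For $\alpha\in F^\times$, the triples $(\bE_1,\bE_2,j)$ with $\cmdeg(j)=\alpha$ form a Deligne--Mumford stack $\cX_\alpha$ of finite type over $\Z$.
Its \emph{Arakelov degree} is
$$
\deg(\cX_\alpha)=\sum_p\log(p)\sum_{z}\frac{\length(\co^{\mathrm{sh}}_{\cX_\alpha,z})}{|\Aut(z)|},
$$
where $z$ runs over the isomorphism classes in $\cX_\alpha(\F_p^\alg)$ and $\co^{\mathrm{sh}}_{\cX_\alpha,z}$ is the strictly Henselian local ring.

Let $\Diff(\alpha)$ be the set of primes $\gp$ of $F$ that are inert in $K$ and for which $\ord_\gp(\alpha\gD)$ is odd. By reciprocity
\begin{equation}\label{reciprocity}
\chi(m\co_F)=\mathrm{sgn}\big(\sigma_1(m)\sigma_2(m)\big)\qquad(m\in F^\times).
\end{equation}
So if $\alpha$ is totally positive, then $\chi(\alpha\gD)=-1$ and $|\Diff(\alpha)|$ is odd.
For a fractional ideal $\gb$ of $F$, let $\rho(\gb)$ count the integral ideals of $K$ with relative norm $\gb$.

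In the following three theorems $\alpha\in F$ is totally positive, and $p$ denotes the residue characteristic of $\gp$.

\begin{BigThm}[Howard--Yang]\label{thmA}
The stack $\cX_\alpha$ is empty unless $\alpha\in\gD^{-1}$ and $\Diff(\alpha)$ consists of one prime $\gp$.
In that case it is zero-dimensional, it is supported in characteristic $p$, and
$$
\deg(\cX_\alpha)=\tfrac12\,\ord_\gp(\alpha\gp\gD)\,\rho(\alpha\gD\gp^{-1})\log(p).
$$
\end{BigThm}

\begin{BigThm}[Gross--Zagier, Howard--Yang]\label{thmB}
The coefficient $a_\alpha=a_\alpha(v_1,v_2)$ does not depend on $v_1,v_2$. It vanishes unless $\alpha\in\gD^{-1}$ and
$\Diff(\alpha)$ consists of one prime $\gp$. In that case
$$
a_\alpha=-2\,\ord_\gp(\alpha\gp\gD)\,\rho(\alpha\gD\gp^{-1})\log(p).
$$
\end{BigThm}

\begin{BigThm}[Howard--Yang]\label{thmC}
The stack $\cX_\alpha$ is empty or zero-dimensional, and
$$
4\deg(\cX_\alpha)=-a_\alpha.
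$$
\end{BigThm}

In \cite{HY}, Theorems \ref{thmB} and \ref{thmC} are printed without the minus signs. For the series (\ref{hecke}), which is the one defined there,
the signs are needed. Remark \ref{sign} locates the discrepancy.

The stack $\mathcal T_m$ of triples with $\deg(j)=m$ is the disjoint union of the $\cX_\alpha$ with $\tr_{F/\Q}(\alpha)=m$.
For $\gp$ inert in $K$, the number $\rho(\alpha\gD\gp^{-1})$ vanishes unless $\Diff(\alpha)=\{\gp\}$. So Theorem \ref{thmA} contains the formula of \cite{GZ}.

\begin{BigCor}[Gross--Zagier]
For every integer $m>0$,
$$
\deg(\mathcal T_m)=\frac12\sum_{\substack{\alpha\in\gD^{-1},\ \alpha\gg0\\ \tr_{F/\Q}(\alpha)=m}}\ \sum_{\gp\text{ inert in }K}
\ord_\gp(\alpha\gp\gD)\,\rho(\alpha\gD\gp^{-1})\log(p).
$$
\end{BigCor}

Here is an outline of the proof. Like Howard and Yang, we show that all local rings of $\cX_\alpha$ have the same length, and then count points.
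A CM pair over $\F_p^\alg$ has a universal deformation over a discrete valuation ring $R$, with uniformizer $\varpi$.
If $j$ lifts to $R/\varpi^n$, then $j$ and $j^\vee$ act on de Rham homology modulo $\varpi^{2n}$. One matrix entry $x(j)$ is the obstruction to lifting $j$ further.
Together with a second entry $y(j)$ it satisfies
\begin{equation}\label{intro identity}
x(j)\,y(j)\equiv\sqrt D\,\cmdeg(j)\pmod{\varpi^{2n}}.
\end{equation}
The case $n=1$ shows that $\sqrt D\,\cmdeg$ takes values in one prime $\gp$ of $F$. Since $L$ has discriminant $p^2$, this forces
$$
\cmdeg(j)\,\gD=\gp\cdot\norm_{K/F}(\gB),\qquad\text{where }\co_K\action j=\gB\action L.
$$
Now suppose that $\gp^{n-1}$ exactly divides $\gB$. A short induction shows that $j$ lifts to $R/\varpi^n$ and that $\varpi^{n-1}$ divides $y(j)$.
The right side of (\ref{intro identity}) has valuation $2n-1$. So $\varpi^{n+1}$ cannot divide $x(j)$, and the length is $n$.
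Finally, once the action on the Lie algebras is fixed, $(\bE_1,\bE_2,j)\mapsto\gB$ is a bijection onto the integral ideals of norm $\alpha\gD\gp^{-1}$.

Theorem \ref{thmA} is thus deduced from four general results: Deuring's description of supersingular curves, Serre's tensor construction,
the lifting criterion for square-zero thickenings, and Hasse's norm theorem for $K/F$. Each is stated where it is first needed.
No result of \cite{HY} is used.

We now compare this with earlier work. In \cite{HY} the form $\cmdeg$ is determined prime by prime from Tate and Dieudonn\'e modules.
The points are counted by comparing adelic class groups of tori and evaluating orbital integrals for each splitting type.
The lengths come from Gross's theorem on endomorphisms of canonical liftings \cite{Gross}, with a separate argument and a further lifting theorem at ramified primes.
The recent level two formula of Tsai and Ye \cite{TY} also rests on Gross's theorem. That theorem has been reproved by intersection theory on
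Lubin--Tate spaces \cite{Li} and generalized by means of Breuil--Kisin modules \cite[Section 2]{AGHM}. Analogues of Theorem \ref{thmC} for other
moduli problems are in \cite{Howard, AGHM, Phillips}. In our proof, (\ref{intro identity}) replaces both the prime by prime analysis and these lifting theorems,
and no adeles or orbital integrals occur.

Several of our ingredients are borrowed. The prime $\gp$ is the reflex prime of \cite{HY}.
That multiplication by a uniformizer lets a homomorphism lift one step further goes back to \cite{Gross}; see also \cite{Vollaard} and, for the crystalline form, \cite{AGHM}.
When $D$ is invertible, (\ref{intro identity}) amounts to the description of $\cmdeg(j)$ by the linear and conjugate linear parts of $j$,
as in \cite[Section 2.6]{HY} and \cite[Section 2]{HS}.
Counting quaternions by attaching an ideal of $K$ to each is an idea of Daas \cite{Daas}, who uses it for $p$-adic $\Theta$-functions;
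see also \cite{Crabit, Daas2}. The norm relation (\ref{norm relation}) is the classical one behind Kuroda's class number formula.
Section \ref{s:eisenstein} is the classical Fourier expansion of \cite{Hecke} and \cite[Section 7]{GZ}, written out in full.
What we believe to be new is the integral identity (\ref{intro identity}), its use to find the support and the lengths, and the short proof of the bijection in Section \ref{ss:count}.


\section{Moduli of CM pairs}

This section is devoted to Theorem \ref{thmA}. Throughout, $p$ is a prime and $k=\F_p^\alg$. Write $\co_i=\Z[\omega_i]$ and put
$$
\delta=(\omega_1-\bar\omega_1)(\omega_2-\bar\omega_2)\in F,
$$
so that $\delta^2=D$ and $\gD=\delta\co_F$.


\subsection{CM pairs and their twists}

For a CM pair over a connected base put $V=L\otimes_\Z\Q$. By its uniqueness, the form $[\,,]_\CM$ also makes $t$ adjoint to $\bar t$.
Hence $2[t\action j,j]_\CM=[(t+\bar t)\action j,j]_\CM$, and for $t\in K$ and $j\in V$ we get
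\begin{equation}\label{trace}
[t\action j,j]=\tr_{K/\Q}\big(t\,\cmdeg(j)\big),\qquad \cmdeg(t\action j)=t\bar t\,\cmdeg(j).
\end{equation}
If $j\ne0$, then $\tr_{F/\Q}(t^2\cmdeg(j))=\deg(t\action j)>0$ for all $t\in F^\times$, so $\cmdeg(j)$ is totally positive.

\begin{Def}
The \emph{type} of a CM pair over a ring $A$ is the homomorphism $\co_K\to A$ whose restriction to $\co_i$ gives the action on $\Lie(E_i)$.
\end{Def}

We use three classical facts. The first two are due to Deuring \cite{Deuring}; see also \cite[Chapter 42]{Voight}.
The third is Serre's tensor construction \cite[Section 7]{Conrad}.

\begin{itemize}
\item[(E1)] Over an algebraically closed field, $\End(E)\otimes\Q$ has dimension at most $2$ unless the characteristic is positive and $E$ is supersingular.
If $E$ and $E'$ are supersingular over $k$, then $\End(E)\otimes\Q$ is a quaternion algebra, and $\Hom(E,E')$ is a lattice of rank $4$ on which $[\,,]$ has Gram determinant $p^2$.

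\item[(E2)] If $p$ does not split in $K_i$, then elliptic curves over $k$ with an action of $\co_i$ exist, and all of them are supersingular.

\item[(E3)] Let $E/k$ have an action of $\co_i$, and let $\ga$ be a fractional $\co_i$-ideal. Then $E\otimes\ga$ is an elliptic curve with an action of $\co_i$,
and $\co_i$ acts on the two Lie algebras by the same character. There is an $\co_i$-linear quasi-isogeny $\theta:E\to E\otimes\ga$ of degree $\norm(\ga)^{-1}$ such that, for all $E'$,
\begin{align*}
\Hom(E',E\otimes\ga)&=\theta\cdot\ga\cdot\Hom(E',E),\\
\Hom(E\otimes\ga,E')&=\Hom(E,E')\cdot\ga^{-1}\cdot\theta^{-1}.
\end{align*}
If $\ga^{-1}$ is integral, then $\theta$ is an isogeny with kernel $E[\ga^{-1}]$.
\end{itemize}

The \emph{twist} of a CM pair over $k$ by fractional ideals $(\ga_1,\ga_2)$ is the pair $(\bE_1\otimes\bar\ga_1^{-1},\bE_2\otimes\ga_2)$. It has the same type.
We identify its space of quasi-homomorphisms with $V$ by the $K$-linear map $j\mapsto\theta_2j\theta_1^{-1}$. By (E3), its lattice and its quadratic form are then
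\begin{equation}\label{twist}
\ga_1\ga_2\action L\qquad\text{and}\qquad\frac{\cmdeg}{\norm(\ga_1)\norm(\ga_2)}.
\end{equation}
If $\ga_i=\gamma_i\co_i$, then $(\theta_1\kappa_1(\bar\gamma_1^{-1}),\theta_2\kappa_2(\gamma_2))$ is an isomorphism from the pair to its twist,
and it carries $j$ to $\gamma_1\gamma_2\action j$.

The next lemma is also classical.

\begin{Lem}\label{transitive}
Assume that $p$ splits in neither $K_1$ nor $K_2$. Every homomorphism $\varphi:\co_K\to k$ is the type of a CM pair over $k$,
and any other pair of type $\varphi$ is isomorphic to a twist of this one.
\end{Lem}

\begin{proof}
Conjugation acts transitively on the homomorphisms $\co_i\to k$, so existence follows from (E2).

Let $E$ and $E'$ have actions of $\co_i$ that induce the same character $\varphi_i$ on the Lie algebras.
By (E1), (E2) and the Skolem--Noether theorem there is an $\co_i$-linear isogeny $g:E\to E'$.
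Factor $g$ as the $p^r$-power Frobenius followed by a separable isogeny. The latter is bijective on Lie algebras, so $\varphi_i^{p^r}=\varphi_i$.
Thus $p^r$ is the norm of a power $\gb$ of $\ker(\varphi_i)$. A supersingular curve has only one subgroup of order $p^r$, so the $p$-part of $\ker(g)$ is $E[\gb]$.
For $\ell\neq p$ the Tate module of $E$ is free of rank one over $\co_i\otimes\Z_\ell$, so the prime-to-$p$ part of $\ker(g)$ is $E[\gb']$ for some ideal $\gb'$ prime to $p$.
Therefore $E'\cong E\otimes(\gb\gb')^{-1}$, compatibly with the actions.
\end{proof}


\subsection{Deformation theory}

For an elliptic curve $E$ over a local ring $A$, let $H(E)$ be the dual of $H^1_{\mathrm{dR}}(E/A)$. It is free of rank two, and there is a functorial exact sequence
$$
0\to\Fil(E)\to H(E)\to\Lie(E)\to0
$$
in which $\Fil(E)$ is dual to $\Lie(E^\vee)$. By a \emph{test ring} we mean an Artinian local ring with residue field $k$.
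We need only the square-zero case of Grothendieck--Messing theory \cite[Chapter V]{Messing}, \cite{MM}.
It holds for every $p$, because the trivial divided powers on a square-zero ideal are nilpotent.

\begin{itemize}
\item[(GM)] Let $A'\to A$ be a surjection of test rings whose kernel has square zero. There is an additive functor $E\mapsto H(E)_{A'}$ from elliptic curves over $A$
to free $A'$-modules of rank two. It is compatible with base change to the quotients of $A'$ lying over $A$, and $H(E)_{A'}=H(E')$ functorially for every lift $E'$ of $E$ to $A'$.
The map $E'\mapsto\Fil(E')$ is a bijection from isomorphism classes of lifts of $E$ to direct summands of $H(E)_{A'}$ that lift $\Fil(E)$.
A homomorphism extends to given lifts if and only if it respects these summands, and the extension is then unique.
\end{itemize}

Until the end of Section \ref{ss:length}, fix a CM pair $(\bE_1,\bE_2)$ over $k$. Let $\varphi$ be its type, and put $\gP=\ker(\varphi)$ and $\gp=\gP\cap\co_F$.
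In formulas over an $\co_K$-algebra, $\kappa_i(t)$ is an operator and $t$ alone is a scalar.

\begin{Lem}\label{basis}
Let $A$ be a local $\co_K$-algebra with residue field $k$, whose structure map lifts $\varphi$. Let $H_i$ be a free $A$-module with an $A$-linear action $\kappa_i$ of $\co_i$,
such that $H_i\otimes_Ak\cong H(E_i)$ equivariantly. Then there are vectors $e_i,f_i\in H_i$ and surjective linear forms $\lambda_i,\mu_i:H_i\to A$ such that
\begin{equation}\label{rank one}
\kappa_i(\omega_i)-\bar\omega_i=f_i\,\lambda_i(\cdot),\qquad \kappa_i(\bar\omega_i)-\bar\omega_i=e_i\,\mu_i(\cdot),\qquad \mu_i(f_i)=0,
\end{equation}
and, for $t\in\co_i$,
\begin{equation}\label{eigen}
\kappa_i(t)e_i=\bar te_i,\quad\kappa_i(t)f_i=tf_i,\quad\lambda_i\kappa_i(t)=t\lambda_i,\quad\mu_i\kappa_i(t)=\bar t\mu_i.
\end{equation}
Moreover $Ae_i=\ker(\lambda_i)$, and this is the only $\co_i$-stable direct summand of rank one on whose quotient $\co_i$ acts through the structure map.
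\end{Lem}

\begin{proof}
We first check that $\kappa_i(\omega_i)$ is not a scalar on $H(E_i)$. The operator $\kappa_i(t)$ acts by $\varphi(t)$ on $\Lie(E_i)$ and by $\varphi(\bar t)$ on $\Fil(E_i)$.
If $\kappa_i(\omega_i)$ were a scalar, then $p$ would ramify in $K_i$, and the prime above $p$ would kill $H(E_i)$.
Choose $t$ in that prime with $p^2\nmid t\bar t$. Both $\kappa_i(t)$ and $\kappa_i(\bar t)$ would be divisible by $p$ on $H(E_i)_{W(k)/p^2}$.
The integer $t\bar t$ would then kill this free $W(k)/p^2$-module, which is impossible.

A nonscalar operator on a plane has a cyclic vector. By Nakayama's lemma we may therefore identify
$$
H_i=A[T]/\big((T-\omega_i)(T-\bar\omega_i)\big),
$$
with $\kappa_i(\omega_i)$ acting as $T$. Take $e_i=\omega_i-T$ and $f_i=T-\bar\omega_i$, and let $\lambda_i$ and $\mu_i$ be evaluation at $\omega_i$ and at $\bar\omega_i$.
The displayed formulas and the equality $Ae_i=\ker(\lambda_i)$ follow at once. A summand as in the last claim contains $(\omega_i-T)H_i=Ae_i$, and so equals it.
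\end{proof}

Let $R$ be the completion of the strict Henselization of $\co_K$ along $\varphi$. It is a discrete valuation ring with residue field $k$, and its valuation restricts to $\ord_\gp$ on $F$.
Choose a uniformizer $\varpi$ and put $R_n=R/\varpi^n$. For a test ring $A$, lifts $\co_K\to A$ of $\varphi$ are the same as maps $R\to A$ inducing the identity on $k$.

By (GM), the last claim of Lemma \ref{basis}, and induction on the length of $A$, each such lift is the type of exactly one deformation of $(\bE_1,\bE_2)$ to $A$.
In other words, \emph{$R$ is the universal deformation ring of the pair}. Let $E_{i,n}$ be the resulting curve over $R_n$, and put
$$
L_n=\Hom(E_{1,n},E_{2,n}).
$$
Reduction gives a chain of $\co_K$-modules $L=L_1\supset L_2\supset\cdots$, and it preserves $\cmdeg$.

Apply Lemma \ref{basis} once and for all to the $R$-modules $H_i=\varprojlim_nH(E_{i,n})$. The kernel of $R_{2n}\to R_n$ has square zero.
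So by (GM), each $j\in L_n$ and its dual induce maps between $H_1/\varpi^{2n}$ and $H_2/\varpi^{2n}$. Define additive functions $x_n,y_n:L_n\to R_{2n}$ by
$$
x_n(j)=\lambda_2(je_1),\qquad y_n(j)=\mu_1(j^\vee f_2).
$$

\begin{Prop}\label{key}
Let $n\ge1$ and $j\in L_n$.
\begin{enumerate}
\item For $t\in\co_K$ we have $x_n(t\action j)=t\,x_n(j)$ and $y_n(t\action j)=\bar t\,y_n(j)$.
\item For $n\le m\le2n$, we have $j\in L_m$ if and only if $x_n(j)\equiv0\pmod{\varpi^m}$.
\item If $j\in L_{n+1}$, then $y_{n+1}(j)\equiv y_n(j)\pmod{\varpi^n}$.
\item The element $\delta\,\cmdeg(j)$ lies in $\co_F$, and its image in $R_{2n}$ is $x_n(j)\,y_n(j)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Claim (1) follows from (\ref{eigen}) and $\kappa_i(t)^\vee=\kappa_i(\bar t)$. Claim (2) is (GM) for $R_m\to R_n$, since
$\Fil(E_{1,m})$ is spanned by $e_1$ and $\Fil(E_{2,m})$ is the kernel of $\lambda_2$.
In (3), both sides are computed modulo $\varpi^n$ from the same map $j^\vee:H(E_{2,n})\to H(E_{1,n})$.

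For (4), put $\alpha=\cmdeg(j)$. By (\ref{trace}), for $t_i\in\co_i$ we have in $\End(E_{1,n})$ the relation
$$
\tr_{K/\Q}(t_1t_2\alpha)=j^\vee\kappa_2(t_2)\,j\,\kappa_1(\bar t_1)+\kappa_1(t_1)\,j^\vee\kappa_2(\bar t_2)\,j .
$$
Take $(t_1,t_2)=(\omega_1,\omega_2)$, $(1,\omega_2)$, $(\omega_1,1)$, $(1,1)$, and add the four relations in $\End(E_{1,n})\otimes_\Z\co_K$
with coefficients $1$, $-\bar\omega_1$, $-\bar\omega_2$, $\bar\omega_1\bar\omega_2$. The left side becomes
$$
\sum_{g\in\Gal(K/\Q)}\big(g(\omega_1)-\bar\omega_1\big)\big(g(\omega_2)-\bar\omega_2\big)\,g(\alpha)=\delta\alpha,
$$
because only $g=1$ contributes. In particular $\delta\alpha$ is integral. The right side becomes
$$
j^\vee\big(\kappa_2(\omega_2)-\bar\omega_2\big)\,j\,\big(\kappa_1(\bar\omega_1)-\bar\omega_1\big)
+\big(\kappa_1(\omega_1)-\bar\omega_1\big)\,j^\vee\big(\kappa_2(\bar\omega_2)-\bar\omega_2\big)\,j .
$$
Let both sides act on a vector $h\in H_1/\varpi^{2n}$ with $\mu_1(h)=1$. By (\ref{rank one}) we obtain
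$$
\delta\alpha\,h=x_n(j)\,j^\vee f_2+(\text{a multiple of }f_1).
$$
Applying $\mu_1$, which kills $f_1$, gives (4).
\end{proof}


\subsection{Support and local rings}\label{ss:length}

Suppose that $L\ne0$. Then $E_1$ and $E_2$ are isogenous, so $\End(E_1)\otimes\Q$ contains copies of both $K_1$ and $K_2$.
By (E1) both curves are supersingular and $L$ has rank $4$. Thus $L$ is an invertible $\co_K$-module.
The same argument shows that $\cX_\alpha$ has no points in characteristic zero.

\begin{Def}
For nonzero $j\in V$, let $\gB(j)$ be the fractional ideal of $K$ such that $\co_K\action j=\gB(j)\action L$. It is integral exactly when $j\in L$.
\end{Def}

\begin{Prop}\label{norm ideal}
Assume that $L\neq0$. Then $\gp$ has norm $p$ and is inert in $K$, and every nonzero $j\in V$ satisfies
$$
\cmdeg(j)\,\gD=\gp\cdot\norm_{K/F}(\gB(j)).
$$
\end{Prop}

\begin{proof}
Put $\alpha=\cmdeg(j)$, $\gB=\gB(j)$ and $\gc=\alpha\gD\norm_{K/F}(\gB)^{-1}$.
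By (\ref{trace}), $L$ is isometric to $\gB^{-1}$ with the form $\tr_{K/\Q}(\alpha s\bar t)$. As $K$ has discriminant $D^2$, the Gram determinant of this lattice is
$$
D^2\norm_{K/\Q}(\alpha)\norm(\gB)^{-2}=\norm(\gc)^2.
$$
So $\norm(\gc)=p$ by (E1).

The ideal $\gc$ is generated by the elements $\delta\alpha t\bar t$ with $t\in\gB^{-1}$, since $\gB$ becomes principal on localizing at any prime of $F$.
These elements are the values of $\delta\,\cmdeg$ on $L$. They lie in $\gp$, by parts (2) and (4) of Proposition \ref{key} with $m=n=1$.
Thus $\gc\subset\gp$, and as $\gc$ has prime norm, $\gc=\gp$. Finally $\chi(\gp)=\chi(\alpha\gD)=-1$.
\end{proof}

\begin{Thm}\label{length}
Let $z=(\bE_1,\bE_2,j)\in\cX_\alpha(k)$. Then $\alpha\in\gD^{-1}$, $\Diff(\alpha)=\{\gp\}$, and the type of $z$ has kernel $\gp\co_K$.
The ring $\co^{\mathrm{sh}}_{\cX_\alpha,z}$ is Artinian of length
$$
\nu=\tfrac12\,\ord_\gp(\alpha\gp\gD).
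$$
\end{Thm}

\begin{proof}
The first claims follow from Proposition \ref{norm ideal}, as $\gB(j)$ is integral. That proposition also gives $\ord_\gP(\gB(j))=\nu-1$, so that $j\in\gP^{\nu-1}\action L$.

We show by induction on $n$ that
\begin{equation}\label{induction}
\gP^{n-1}\action L\subset L_n\qquad\text{and}\qquad y_n(\gP^{n-1}\action L)\subset\varpi^{n-1}R_{2n}.
\end{equation}
For $n=1$ there is nothing to prove. Assume (\ref{induction}), and let $j'\in\gP^{n-1}\action L$ and $t\in\gP=\bar\gP$.
By Proposition \ref{key}, $x_n(t\action j')=t\,x_n(j')$ is divisible by $\varpi^{n+1}$, so $t\action j'\in L_{n+1}$. Moreover
$$
y_{n+1}(t\action j')\equiv\bar t\,y_n(j')\equiv0\pmod{\varpi^n}.
$$
By additivity, (\ref{induction}) holds for $n+1$.

In particular $j\in L_\nu$, and $\varpi^{\nu-1}$ divides $y_\nu(j)$. If $j$ were in $L_{\nu+1}$, then $\varpi^{\nu+1}$ would divide $x_\nu(j)$.
Then $\delta\alpha=x_\nu(j)y_\nu(j)$ would vanish in $R_{2\nu}$, although $\ord_\gp(\delta\alpha)=2\nu-1$. So $j\notin L_{\nu+1}$.

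The completion of $\co^{\mathrm{sh}}_{\cX_\alpha,z}$ is the universal deformation ring of $z$. Lifts of $j$ are unique, so the deformation functor of $z$ is a subfunctor of that of the pair,
and this ring is a quotient of $R$. It surjects onto $R_n$ as an $R$-algebra exactly when $j\in L_n$. Hence it is $R_\nu$.
\end{proof}


\subsection{Counting points}\label{ss:count}

We need two facts about the field $K$. In both, $\ga_i$ denotes a fractional $\co_i$-ideal.

\begin{Lem}\label{biquadratic}\
\begin{enumerate}
\item Every fractional ideal $\gA$ of $K$ with $\gA\bar\gA=\co_K$ has the form $\ga_1\ga_2\co_K$ with $\norm(\ga_1)\norm(\ga_2)=1$.
\item If $\ga_1\ga_2\co_K=\gamma\co_K$ and $\gamma\bar\gamma\in\Q$, then $\gamma=\gamma_1\gamma_2$ with $\ga_i=\gamma_i\co_i$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Write $\gA$ as a quotient of coprime integral ideals. Since $\bar\gA=\gA^{-1}$, this expression has the form $\gC\bar\gC^{-1}$.
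Expanding each norm as a product of Galois conjugates gives
\begin{equation}\label{norm relation}
\norm_{K/K_1}(\gC)\,\norm_{K/K_2}(\gC)\,\co_K=\norm(\gC)\cdot\gC\bar\gC^{-1}.
\end{equation}
Take $\ga_1=\norm(\gC)^{-1}\norm_{K/K_1}(\gC)$ and $\ga_2=\norm_{K/K_2}(\gC)$. Their norms are $\norm(\gC)^{-1}$ and $\norm(\gC)$.

(2) Write $\gamma=a+b\sqrt{d_1}+c\sqrt{d_2}+d\sqrt{d_1}\sqrt{d_2}$ with rational coefficients. The coefficient of $\sqrt{d_1}\sqrt{d_2}$ in $\gamma\bar\gamma$ is $2(ad-bc)$.
So $ad=bc$, which says that $\gamma$ is a pure tensor $\gamma_1\otimes\gamma_2$ in $K_1\otimes_\Q K_2$.
The hypothesis now reads $\ga_1\otimes_\Z\ga_2=\gamma_1\co_1\otimes_\Z\gamma_2\co_2$. Applying a nonzero linear form $K_2\to\Q$ to the second factor gives
$\ga_1=r\gamma_1\co_1$ for some $r\in\Q^\times$. Replace $(\gamma_1,\gamma_2)$ by $(r\gamma_1,r^{-1}\gamma_2)$. Then $\ga_1=\gamma_1\co_1$, and cancelling it gives $\ga_2=\gamma_2\co_2$.
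\end{proof}

Now let $\alpha\in\gD^{-1}$ be totally positive with $\Diff(\alpha)=\{\gp\}$, and let $p$ lie below $\gp$.
Complex conjugation fixes the prime $\gp\co_K$, so $p$ splits in neither $K_i$.
By Lemma \ref{transitive}, each homomorphism $\varphi:\co_K\to k$ with kernel $\gp\co_K$ is the type of a CM pair, and $L\ne0$ for this pair by (E1) and (E2).
Proposition \ref{norm ideal} then gives $\co_K/\gp\co_K\cong\F_{p^2}$. So there are exactly two such $\varphi$.

\begin{Prop}\label{count}
For each of these two $\varphi$, the rule $(\bE_1,\bE_2,j)\mapsto\gB(j)$ is a bijection from the isomorphism classes of type $\varphi$ in $\cX_\alpha(k)$
to the integral ideals of $K$ with relative norm $\alpha\gD\gp^{-1}$. Each such triple has automorphism group $\{\pm1\}$.
\end{Prop}

\begin{proof}
The ideal $\gB(j)$ has the stated norm by Proposition \ref{norm ideal}.

\emph{Surjectivity.} Let $\gB$ be an integral ideal of that norm. Choose a pair of type $\varphi$ and a nonzero $j_0\in V$.
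The element $\alpha/\cmdeg(j_0)$ is totally positive, and it generates the ideal $\norm_{K/F}(\gB\,\gB(j_0)^{-1})$. As $K/F$ is unramified at the finite primes, it is a local norm at every place.
Hasse's norm theorem says that such an element is a norm from $K$. So by (\ref{trace}) there is a $j\in V$ with $\cmdeg(j)=\alpha$.

By Proposition \ref{norm ideal}, the ideal $\gA=\gB(j)\gB^{-1}$ has trivial relative norm. Twist the pair by the ideals $(\ga_1,\ga_2)$ of Lemma \ref{biquadratic}(1).
By (\ref{twist}) the quadratic form is unchanged, and the lattice becomes $\gA\action L=\gB^{-1}\action j$.
This lattice contains $j$, and the resulting triple has ideal $\gB$.

\emph{Injectivity.} Let $(\bE_1,\bE_2,j)$ and $(\bE_1',\bE_2',j')$ have type $\varphi$ and the same ideal $\gB$.
By Lemma \ref{transitive} we may assume that the second pair is the twist of the first by some $(\ga_1,\ga_2)$. Then $j'=\gamma\action j$ with $\gamma\in K^\times$.
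Both triples lie in $\cX_\alpha(k)$, so (\ref{trace}) and (\ref{twist}) give $\gamma\bar\gamma=\norm(\ga_1)\norm(\ga_2)\in\Q$. Also
$$
\gamma\co_K\action j=\gB\,\ga_1\ga_2\action L=\ga_1\ga_2\co_K\action j .
$$
By Lemma \ref{biquadratic}(2), $\gamma=\gamma_1\gamma_2$ with $\ga_i=\gamma_i\co_i$. The isomorphism described after (\ref{twist}) now carries $j$ to $j'$.

\emph{Automorphisms.} The field $K_i$ is its own centralizer in $\End(E_i)\otimes\Q$, so $\Aut(\bE_i)=\co_i^\times$.
A pair of units $(t_1,t_2)$ fixes $j$ exactly when $t_1t_2=1$ in $K$. As $K_1\cap K_2=\Q$, this means $t_1=t_2=\pm1$.
\end{proof}


\subsection{The degree formula}

\begin{proof}[Proof of Theorem \ref{thmA}]
The stack $\cX_\alpha$ has no points in characteristic zero, and if its fiber at $p$ is nonempty then that fiber has a point over $\F_p^\alg$.
So by Theorem \ref{length} it is empty unless $\alpha\in\gD^{-1}$ and $\Diff(\alpha)=\{\gp\}$, and it is then supported at the prime $p$ below $\gp$.

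In that case every point over $k$ has one of the two types of Proposition \ref{count}. Hence there are $2\rho(\alpha\gD\gp^{-1})$ isomorphism classes of points, each with two automorphisms.
This number is positive, because $\alpha\gD\gp^{-1}$ is integral and has even order at every inert prime.
By Theorem \ref{length} each local ring is Artinian of length $\nu$. So $\cX_\alpha$ has dimension zero, and
$\deg(\cX_\alpha)=\nu\,\rho(\alpha\gD\gp^{-1})\log(p)$.
\end{proof}


\section{Hecke's Eisenstein series}\label{s:eisenstein}

Fix a totally positive $\alpha\in F$, and let $E_\alpha^*(s)$ be the $\alpha$-th term of the Fourier expansion of (\ref{hecke}) in $(u_1,u_2)$.
It is meromorphic in $s$, and its derivative at $s=0$ is $a_\alpha(v_1,v_2)q^\alpha$.

\subsection{Fourier expansion}

\begin{Prop}\label{fourier}
There is a function $c(s)$, holomorphic near $s=0$ with $c(0)=-4q^\alpha$, such that
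$$
E_\alpha^*(s)=c(s)\,S(s),\qquad S(s)=\sum_{\alpha\gD\subset\gn\subset\co_F}\chi(\gn)\norm(\gn)^{-s}.
$$
\end{Prop}

\begin{proof}
Take $\mathrm{Re}(s)$ large, and put $\phi_s(\tau)=\mathrm{Im}(\tau)^{s/2}\tau^{-1}|\tau|^{-s}$. The terms of (\ref{hecke}) with $m=0$ do not depend on $(u_1,u_2)$, and may be discarded.
As $\ga$ runs over representatives of the ideal classes and $m$ over the nonzero elements of $\ga$ modulo units, $\gn=m\ga^{-1}$ runs once over the nonzero integral ideals.
For fixed $m$, the quotient $b=n/m$ runs over $\gn^{-1}$. By (\ref{reciprocity}), the remaining part of the double sum in (\ref{hecke}) is therefore
$$
\sum_{\gn}\chi(\gn)\norm(\gn)^{-1-s}\sum_{b\in\gn^{-1}}\phi_s(\tau_1+\sigma_1(b))\,\phi_s(\tau_2+\sigma_2(b)).
$$
The lattice $\gn^{-1}\subset\R^2$ has covolume $D^{1/2}\norm(\gn)^{-1}$ and dual lattice $\gn\gD^{-1}$. So the inner sum contributes to the $\alpha$-th term only if $\alpha\gD\subset\gn$.
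Unfolding it gives $E^*_\alpha(s)=c(s)S(s)$, with
$$
c(s)=D^{s/2}\pi^{-s-2}\,\Gamma\Big(\frac{s+2}2\Big)^2\prod_{l=1}^2e^{2\pi i\sigma_l(\alpha)u_l}\,I_s(\sigma_l(\alpha),v_l)
$$
and
$$
I_s(t,v)=v^{s/2}\int_\R\frac{e^{-2\pi itu}\,du}{(u+iv)(u^2+v^2)^{s/2}}.
$$
Let $t>0$. Rotate the two halves of the real axis down to the rays $\arg(u)=-3\pi/4$ and $\arg(u)=-\pi/4$.
This is allowed, since $\mathrm{Re}(u^2+v^2)>0$ and $|e^{-2\pi itu}|\le1$ in the sectors swept out.
On the new path the integrand decays exponentially, so $I_s(t,v)$ extends to an entire function of $s$.
At $s=0$, the residue at $u=-iv$ gives $I_0(t,v)=-2\pi i\,e^{-2\pi tv}$. Hence $c(0)=\pi^{-2}(-2\pi i)^2q^\alpha=-4q^\alpha$.
\end{proof}

\subsection{The central derivative}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
If $\alpha\notin\gD^{-1}$, the sum $S(s)$ is empty and $a_\alpha=0$. Otherwise
$$
S(s)=\prod_\gq S_\gq(s),\qquad S_\gq(s)=\sum_{r=0}^{n_\gq}\big(\chi(\gq)\norm(\gq)^{-s}\big)^r,\qquad n_\gq=\ord_\gq(\alpha\gD).
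$$
The value $S_\gq(0)$ is $n_\gq+1$ if $\gq$ splits in $K$. If $\gq$ is inert, it is $1$ for even $n_\gq$ and $0$ for odd $n_\gq$.
In all cases $S_\gq(0)=\rho(\gq^{n_\gq})$, and this vanishes exactly for $\gq\in\Diff(\alpha)$.
As $\Diff(\alpha)$ is nonempty, $S(0)=0$, and Proposition \ref{fourier} gives
$$
a_\alpha(v_1,v_2)=-4S'(0).
$$
This is independent of $v_1,v_2$, and it is zero if $|\Diff(\alpha)|>1$.

Suppose that $\Diff(\alpha)=\{\gp\}$, and write $n_\gp=2\nu-1$. We saw in Section \ref{ss:count} that $\norm(\gp)=p$. So
$$
S_\gp(s)=\frac{1-p^{-2\nu s}}{1+p^{-s}},\qquad S_\gp'(0)=\nu\log(p).
$$
Since $\rho(\gp^{2\nu-2})=1$, the other factors have product $\rho(\alpha\gD\gp^{-1})$ at $s=0$. Therefore
$$
a_\alpha=-4\nu\,\rho(\alpha\gD\gp^{-1})\log(p).
$$
This proves Theorem \ref{thmB}, and comparison with Theorem \ref{thmA} proves Theorem \ref{thmC}.
\end{proof}

\begin{Rem}\label{sign}
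The factor $S_\gp(s)$ and the archimedean constant $-4$ both appear in \cite[Section 3.2]{HY}. However, Proposition 3.5(2) of the arXiv version records
the derivative of the local factor as $-\nu\log(p)$. Already for $\nu=1$ we have $S_\gp(s)=1-p^{-s}$, whose derivative at $0$ is $+\log(p)$.
This accounts for the difference between our Theorems \ref{thmB} and \ref{thmC} and the printed ones, which hold as written for $-E^*$. Theorem \ref{thmA} is unaffected.
\end{Rem}


\end{document}
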